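\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{Rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}
\newcommand{\BH}{\mathbb H}
\newcommand{\BE}{\mathbb E}
\newcommand{\BF}{\mathbb F}
\newcommand{\ba}{\mathbf a}
\newcommand{\bn}{\mathbf n}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bff}{\mathbf f}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\bI}{\mathbf I}
\newcommand{\bM}{\mathbf M}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
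\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CT}{\mathcal T}
\newcommand{\CU}{\mathcal U}
\newcommand{\CV}{\mathcal V}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\DV}{Div}

\begin{document}

\title{\bf Global stability and small-data pinch-off for the compressible viscous flow with free surface in an exterior domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the barotropic compressible Navier--Stokes equations outside a cavity with a free surface and no surface tension. In three dimensions, the rest state in any smooth exterior domain is stable under perturbations that are small in $H^2$, with no further integrability: the solution is global, it decays, and the surface converges up to translation. In two dimensions the same holds if the low frequencies of the data are also small in $\dot B^0_{2,1}$. The index $1$ is sharp. Every planar cavity is unstable under compactly supported velocities that are arbitrarily small in $H^m$ and in $\dot B^0_{2,r}$, for any $m$ and any $r>1$. For an open set of cavities, containing convex ones arbitrarily close to a disc, such velocities make the surface touch itself in finite time.
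\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Model}
Let a barotropic viscous fluid fill an exterior domain $\Omega_t\subset\BR^N$, $N\in\{2,3\}$, around a cavity kept at the constant pressure $P(\rho_e)$. The density $\rho$, the velocity $\bv$ and the surface $\Gamma_t=\pd\Omega_t$ obey
\begin{equation}\label{eq:CNS}
\left\{\begin{aligned}
&\pd_t\rho+\dv(\rho\bv)=0&&\text{in }\Omega_t,\\
&\rho(\pd_t\bv+\bv\cdot\nabla\bv)-\DV\big(\bS(\bv)-P(\rho)\bI\big)=0&&\text{in }\Omega_t,\\
&\big(\bS(\bv)-(P(\rho)-P(\rho_e))\bI\big)\bn=0,\qquad V_{\Gamma_t}=\bv\cdot\bn&&\text{on }\Gamma_t,\\
&(\rho,\bv,\Omega_t)|_{t=0}=(\rho_0,\bv_0,\Omega).
\end{aligned}\right.
\end{equation}
Here $\bn$ is the outer unit normal of $\Omega_t$, $V_{\Gamma_t}$ is the normal velocity, and
\[
\bS(\bv)=\mu\bD(\bv)+(\nu-\mu)(\dv\bv)\bI,\qquad \bD(\bv)=\nabla\bv+(\nabla\bv)^\top .
\]
The initial domain $\Omega$ is connected and has a smooth, compact, nonempty boundary $\Gamma$. The pressure law is smooth, and
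\begin{equation}\label{eq:coef}
\rho_e>0,\qquad P'(\rho_e)>0,\qquad \mu>0,\qquad \nu>(1-2/N)\mu .
\end{equation}
The last condition says that the bulk viscosity is positive, and it gives $\bS(\bv):\nabla\bv\ge c|\bD(\bv)|^2$. The state $(\rho_e,0,\Omega)$ is an equilibrium for every $\Omega$, so nothing pulls a deformed surface back.
\medskip

For a fixed wall, Matsumura and Nishida \cite{MN} proved that the rest state in a three-dimensional exterior domain is stable under perturbations that are small in a Sobolev norm. No decay assumption on the data is needed. In the whole space, Danchin \cite{Dan} obtained global solutions in critical spaces for all $N\ge2$. For $N=2$ his low-frequency space is $\dot B^0_{2,1}$.

The free surface adds a difficulty. Its deformation is a time integral of $\nabla\bv$, whereas the energy controls $\nabla\bv$ only in $L_2$ in time. The local theory of \eqref{eq:CNS} is in \cite{EvBS}. Shibata and Zhang \cite{SZ1} proved $L_p$-$L_q$ decay estimates for the linearized problem when $N\ge3$, and used them in \cite{SZ2} to construct global solutions for $N=3$. That approach obtains time integrability from decay rates, and so it needs data that are small in some $L_q$ with $q<2$. Shibata's theory for the incompressible exterior problem in dimension $N\ge3$ \cite{Shi} follows the same route. Spherically symmetric bubbles with surface tension are treated in \cite{ZZ}. For other incompressible free boundary problems, integrability in time has been obtained from critical Besov or Lorentz spaces \cite{DHMT,MPS}. In particular, a planar density patch with velocity in $\dot B^0_{2,1}$ has an asymptotic shape \cite{SV}.

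In the opposite direction, self-contact of the surface of a viscous incompressible fluid was constructed in \cite{CCFGG,CS}, and for a bubble with surface tension in \cite{GG}. These constructions start close to self-contact, with a velocity that closes the gap in a short time.
\medskip

Two questions remain. Does the Matsumura--Nishida theorem hold for \eqref{eq:CNS}, that is, does smallness in a Sobolev norm suffice? And what happens in the plane? We show that the answer to the first question is yes for $N=3$ and no for $N=2$, and we find a sharp additional condition for $N=2$.

\subsection{Main result}
By a \emph{strong solution} on $[0,T]$ we mean a solution with $\Omega_t=X(t)(\Omega)$, where
\[
X(t,y)=y+\int_0^t\bu(s,y)\,ds,\qquad \bu=\bv\circ X,
\]
each $X(t)$ is injective on $\overline\Omega$ with positive Jacobian, and
\begin{equation}\label{eq:class}
\begin{gathered}
\bu\in C([0,T];H^2)\cap L_2(0,T;H^3),\qquad
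\pd_t\bu\in C([0,T];L_2)\cap L_2(0,T;H^1),\\
\rho\circ X-\rho_e\in H^1(0,T;H^2).
\end{gathered}
\end{equation}
The data are always assumed to satisfy the stress condition in \eqref{eq:CNS} on $\Gamma$. The homogeneous Littlewood--Paley blocks $\Delta_j$ are applied to the data after extension by zero.

\begin{thm}[global stability]\label{thm:global}
Let $\Omega\subset\BR^N$ be a smooth exterior domain, $N\in\{2,3\}$, and assume \eqref{eq:coef}. Set
\[
\ep=\|(\rho_0-\rho_e,\bv_0)\|_{H^2(\Omega)},\qquad
\delta=\begin{cases}\ep&\text{if }N=3,\\
\ep+\sum_{j\le0}\|\Delta_j(\rho_0-\rho_e,\bv_0)\|_{L_2(\BR^2)}&\text{if }N=2.\end{cases}
\]
There are $\delta_*,C>0$ such that, if $\delta\le\delta_*$, then \eqref{eq:CNS} has a unique global strong solution. It satisfies
\[
\sup_{t\ge0}\|(\rho-\rho_e,\bv)\|_{H^2(\Omega_t)}^2
+\int_0^\infty\!\!\Big(\|\nabla\rho\|_{H^1(\Omega_t)}^2+\|\nabla\bv\|_{H^2(\Omega_t)}^2
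+\|(\rho-\rho_e,\bv)\|_{L_\infty(\Omega_t)}^2\Big)dt\le C\ep^2,
\]
and $\|(\rho-\rho_e,\bv)\|_{H^2(\Omega_t)}\to0$ as $t\to\infty$. If $h(t)$ is the mean of $X(t)-\id$ over $\Gamma$, then
\[
\sup_{t\ge0}\|X(t)-h(t)-\id\|_{H^{5/2}(\Gamma)}\le C\delta,
\]
and $X(t)-h(t)$ converges in $H^{5/2}(\Gamma)$ as $t\to\infty$.
\end{thm}

For $N=2$, call a sequence in $C_0^\infty(\Omega)^2$ \emph{vanishing} if it tends to zero in $H^m(\BR^2)$ for every $m\ge0$ and in $\dot B^0_{2,r}(\BR^2)$ for every $r>1$.

\begin{thm}[instability and pinch-off in the plane]\label{thm:pinch}
Let $N=2$, assume \eqref{eq:coef}, and take $\rho_0=\rho_e$.
\begin{enumerate}
\item For every smooth exterior domain $\Omega$ there are $c>0$ and a vanishing sequence of initial velocities whose solutions are global and satisfy
\[
\lim_{t\to\infty}|\BR^2\setminus\Omega_t|\le|\BR^2\setminus\Omega|-c .
\]
\item Let $0<\gamma<1/3$. Let $\Omega$ be the exterior of the curve $s\mapsto e^{is}-\gamma e^{-3is}$, or of any smooth curve sufficiently close to it in $C^3$. There is a vanishing sequence of divergence-free initial velocities $\bv_{0,n}$ whose solutions have finite maximal existence times $T_n$, although
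\[
\sup_{t<T_n}\|(\rho-\rho_e,\bv)\|_{H^2(\Omega_t)}\le C\|\bv_{0,n}\|_{H^2}\to0 .
\]
As $t\uparrow T_n$, the map $X(t)$ converges in $\id+H^3(\Omega)$ to a map with positive Jacobian which sends two distinct points of $\Gamma$ to the same point.
\end{enumerate}
\end{thm}

\begin{Rmk}\leavevmode
\begin{enumerate}
\item For $N=2$, Bernstein's inequality shows that Theorem \ref{thm:global} covers all data that are small in $H^2\cap L_q$ for some $1\le q<2$. To our knowledge, no global result was known for \eqref{eq:CNS} in a planar exterior domain. By Theorem \ref{thm:pinch}, the statement is false for $q=2$.
\item In Theorem \ref{thm:pinch}(2) the domain is fixed before the velocity tends to zero. For small $\gamma$ the cavity is convex and as close to a disc as we wish.
\item The $H^2$ framework restricts us to $N\le3$. We claim no decay rates, and we do not cover the rougher data allowed by the maximal regularity setting of \cite{SZ2}.
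\end{enumerate}
\end{Rmk}

Both theorems follow from one estimate, Theorem \ref{thm:slow}. Let $Z(t)$ be the Lagrangian parametrization of the surface, with the translation removed. As long as $Z$ stays near a given compact convex family of immersions,
\begin{equation}\label{eq:intro}
Z'=\CV(Z)\,\ba(t)+O(\ep).
\end{equation}
Here $\ba(t)$ consists of finitely many numbers: the pressure and the velocity gradient at the origin of the low frequencies of the \emph{linear} solution in the \emph{whole} space. The operator $\CV(Z)$ describes the steady Stokes response of the cavity. The error is measured in a norm dual to the $2$-variation, uniformly in time. This norm controls time integrals without requiring absolute convergence, which is what lets us dispense with decay rates.

For $N=3$ the function $\ba$ is itself $O(\ep)$ in this norm. For $N=2$ each dyadic block of the data contributes to $\int\ba\,dt$ in proportion to its $L_2$ norm. These contributions add in $\ell_1$, while the energy adds in $\ell_2$. Hence data of arbitrarily small energy can drive \eqref{eq:intro} over a distance of order one.

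Several tools are borrowed. The energy estimate combines the tangential method of \cite{MN} with Hoff's use of the material derivative and the effective flux \cite{Hoff}. Charts that equal the identity far from the cavity, and the gluing of a whole-space solution to a stationary one, are in the spirit of \cite{SZ1}. Duality with the $2$-variation comes from dispersive equations \cite{KT,HHK}. The $L_2(L_\infty)$ bound for planar flows of finite energy has an incompressible precedent in \cite{CG}. The explicit Stokes flow in Lemma \ref{lem:explicit} belongs to the polynomial family of Tanveer and Vasconcelos \cite{TV}.
\smallbreak

Section \ref{sec:stat} treats the stationary problems, Section \ref{sec:energy} the energy estimate, and Section \ref{sec:whole} the linear flow in $\BR^N$. We derive \eqref{eq:intro} in Section \ref{sec:surface} and prove the two theorems in Section \ref{sec:proofs}. The local theory is in Appendix \ref{sec:local}.

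\subsection*{Notation}
We write $\|\cdot\|$ for $L_2$ norms in space, $H^s$ for $L_2$-based Sobolev spaces, $B_L=\{|x|<L\}$ and $G_L=G\cap B_L$. Moreover $(\nabla\bv)_{ij}=\pd_jv_i$ and $\mathbf A:\bB=\sum A_{ij}B_{ij}$. Implicit constants in $\lesssim$ never depend on the length of the time interval.

By changing the units of density and time we assume $\rho_e=P'(\rho_e)=1$. This multiplies $\mu$ and $\nu$ by the same positive number. Put $\kappa=\mu+\nu$. For $\rho$ near $1$ we use $q=P(\rho)-P(1)$ as the unknown, and regard $\rho$ and $\beta=\rho P'(\rho)$ as smooth functions of $q$, equal to $1$ at $q=0$. With the material derivative $\dot f=D_tf$, the system becomes
\begin{equation}\label{eq:q}
\dot q+\beta\dv\bv=0,\qquad \rho\dot\bv=\DV\bT,\qquad \bT\bn|_{\Gamma_t}=0,
\qquad\text{where }\bT=\bS(\bv)-q\bI .
\end{equation}
The components of a pair are written $U=(U_q,U_v)$, and we set
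\[
\CA(q,\bv)=\big(\dv\bv,\,-\DV\bS(\bv)+\nabla q\big),\qquad \CO(q,\bv)=(q,\nabla\bv).
\]

\section{Stationary model problems}\label{sec:stat}
This section provides elliptic estimates whose constants do not deteriorate when the surface approaches self-contact. For this reason they are stated for immersions.

\subsection{Charts and elliptic estimates}
Let $G$ be a smooth exterior domain with boundary $\Sigma$, and let $\BH=H^{5/2}(\Sigma)^N$. Take $R\ge8$ with $\BR^N\setminus G\subset B_{R/4}$. Fix $\theta\in C_0^\infty(B_1)$ with $\theta=1$ on $B_{1/2}$. For $Z\in\BH$ put
\[
Y_Z=\id+\theta(\cdot/R)\,\mathcal E(Z-\id),
\]
where $\mathcal E$ is the bounded harmonic extension to $G$, required to vanish at infinity if $N=3$. The map $Z\mapsto Y_Z-\id\in H^3(G)^N$ is affine and continuous. Also $Y_Z|_\Sigma=Z$, and $Y_Z=\id$ outside $B_R$.

Fix a compact convex set $\CK\subset\BH$ of smooth maps such that $\det\nabla Y_Z>0$ on $\overline G$ for all $Z\in\CK$. For small $\sigma,\sigma'>0$ define
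\[
\CU=\big\{Y:\|\nabla Y-\nabla Y_Z\|_{H^2(G)}<\sigma\text{ for some }Z\in\CK\big\},\qquad
\CZ=\{Z\in\BH:\operatorname{dist}(Z,\CK)<\sigma'\}.
\]
We take $\sigma'$ so small that, for $Z\in\CZ$, the map $Y_Z$ satisfies the condition defining $\CU$ with $\sigma/2$ in place of $\sigma$. The set $\CZ$ is bounded and convex. Constants may depend on $G,R,\CK$ and on the coefficients of the system. Since $H^3\subset C^1$, interior estimates for harmonic functions give
\begin{equation}\label{eq:harm}
\operatorname{dist}(y,\Sigma)\,|\nabla^2Y_Z(y)|\lesssim1\qquad(Z\in\CZ).
\end{equation}

For $Y\in\CU$ let $J_Y=\det\nabla Y$. A subscript $Y$ on a differential operator means differentiation in the local coordinates $x=Y(y)$. Set
\[
\bT_Y(q,\bv)=J_Y\big(\bS_Y(\bv)-q\bI\big)(\nabla Y)^{-\top},\qquad
\fa_Y(\bv,\varphi)=\int_G\bT_Y(0,\bv):\nabla\varphi\,dy .
\]
Choose finitely many smooth vector fields $\bt_i$ on $\overline G$, supported in $B_R$ and tangent to $\Sigma$. We require that near each point of $\Sigma$ they include the $N-1$ tangential coordinate fields of a chart flattening $\Sigma$. Put
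\[
\Lambda_ig=\big((\nabla Y\bt_i)\otimes(\nabla Y\bt_i)\big):\nabla_Y^2g .
\]
Recall that for $N\le3$ the space $H^2$ is an algebra which acts by multiplication on $L_2$ and $H^1$. If $Y\in\CU$ is injective, composition with $Y$ therefore identifies $H^k(Y(G))$ with $H^k(G)$ for $k\le3$, with uniform constants.

\begin{prop}\label{prop:ell}
If $\sigma$ is small, the following statements hold uniformly for $Y\in\CU$.
\begin{enumerate}
\item[(a)] $\|\nabla\bw\|^2\lesssim\fa_Y(\bw,\bw)$ whenever $\nabla\bw\in L_2(G)$.
\item[(b)] For $g\in L_2(G_{6R})$ there is $\varphi\in H^1(G)^N$, vanishing outside $B_{6R}$, with $\dv_Y\varphi=g$ in $G_{6R}$ and $\|\varphi\|_{H^1}\lesssim\|g\|$.
\item[(c)] Let $k\in\{0,1\}$, $\bff\in H^k$ and $\bM\in H^{k+1}$. If $\bu\in H^1$ and $\fa_Y(\bu,\varphi)=\int_G(\bff\cdot\varphi+\bM:\nabla\varphi)$ for all $\varphi\in H^1$, then $\bu\in H^{k+2}$ and
\[
\|\bu\|_{H^{k+2}}\lesssim\|\bu\|+\|\bff\|_{H^k}+\|\bM\|_{H^{k+1}} .
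\]
\item[(d)] If $(q,\bv)\in H^2\times H^3$ and $\bT_Y(q,\bv)\bn_\Sigma=0$, then
\[
\|\nabla\bv\|_{H^2}+\|\nabla q\|_{H^1}\lesssim
\|\DV_Y\bS_Y(\bv)-\nabla_Yq\|_{H^1}+\|\dv_Y\bv\|_{H^2}+\|\nabla\bv\|+\|q\|_{L_2(G_{6R})}.
\]
\item[(e)] $\|g\|_{H^2}\lesssim\|g\|+\|\Delta_Yg\|+\sum_i\|\Lambda_ig\|$ for $g\in H^2(G)$.
\end{enumerate}
\end{prop}

We use the classical local theory of the Lam\'e and Stokes systems with traction condition on a smooth boundary \cite{ADN,SS}. For the Lam\'e system, an $H^1$ weak solution with force in $H^k$ and traction in $H^{k+1/2}$ is locally in $H^{k+2}$. For the Stokes system, a weak solution $(q,\bv)\in L_2\times H^1$ with force in $H^1$, divergence in $H^2$ and traction in $H^{3/2}$ is locally in $H^2\times H^3$. In both cases the norm on a patch is bounded by the data and the weak norm on a larger patch.

\begin{proof}
For (b), extend $J_Yg$ to $B_{6R}$ by a constant on $\BR^N\setminus G$ so that its mean is zero. Solve $\dv\mathbf z=J_Yg$ in $H^1_0(B_{6R})$ with the Bogovskii operator. By the Piola identity, $\varphi=J_Y^{-1}(\nabla Y)\mathbf z$ has the required properties.

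For the other statements it suffices to take $Y=Y_Z$ with $Z\in\CK$, provided that (d) is proved with an additional term $\|\bT_Y\bn_\Sigma\|_{H^{3/2}(\Sigma)}$ in place of the boundary condition. Indeed, an $H^2$-small change of $\nabla Y$ produces terms that are absorbed on the left. The regularity in (c) persists by a Neumann series for the coercive form $\fa_Y+(\cdot,\cdot)_{L_2}$. Compactness of $\CK$ then gives a uniform $\sigma$. Such a $Y$ is smooth and locally injective, so the classical local theory applies.

(a) On the annulus $R<|x|<2R$, Korn's inequality provides a rigid motion $\mathbf r$ with $\|\bw-\mathbf r\|_{H^1}\lesssim\|\bD(\bw)\|$. Extend $\bw-\mathbf r$ into $B_R$ and add $\mathbf r$ back. Korn's inequality in $\BR^N$ then yields
\[
\|\nabla\bw\|_{L_2(|x|>R)}\lesssim\|\bD(\bw)\|_{L_2(|x|>R)} .
\]
Localization gives $\|\bw\|_{H^1(G_{2R})}\lesssim\|\bD_Y(\bw)\|+\|\bw\|_{L_2(G_{2R})}$. Suppose that $\|\nabla\bw_n\|=1$ and $\bD_Y(\bw_n)\to0$, where $\bw_n$ has mean zero on the annulus. A subsequence converges in $L_2(G_{2R})$. Its limit is locally a rigid motion in the coordinates $Y$ and vanishes on the annulus, so it is zero by connectedness. The two inequalities now give $\nabla\bw_n\to0$, a contradiction.

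(c), (d) Sum the local estimates over finitely many boundary patches and a covering of the rest of $G$ by balls of fixed size. In (d), on each ball outside $B_{2R}$ subtract the means of $\bv$ and $q$, and use
$\|q-\bar q\|\lesssim\|\nabla q\|_{H^{-1}}\lesssim\|\DV\bS(\bv)-\nabla q\|+\|\nabla\bv\|$ on that ball.

(e) Only the boundary patches need comment. In flattening coordinates, the $\Lambda_i$ control $\pd_j^2g$ for $j<N$, up to first-order terms, and hence all tangential second derivatives. The operator $\Delta_Y$ then controls $\pd_N^2g$ up to the mixed derivatives. These are absorbed by the half-space inequality $\|\pd_j\pd_Ng\|\le\eta\|\pd_N^2g\|+C_\eta\|\pd_j^2g\|$. First-order terms are absorbed by interpolation.
\end{proof}

\subsection{The boundary velocity of a steady flow}
Define
\begin{align*}
\CH&=\Big\{\bw\in H^1_{\rm loc}(\overline G)^N:\nabla\bw\in L_2(G),\ \int_\Sigma\bw=0\Big\},\\
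\BF&=\big\{(g,\bff)\in H^2(G)\times H^1(G)^N:(g,\bff)=0\text{ outside }B_{6R}\big\}.
\end{align*}

\begin{prop}\label{prop:T}
Let $\sigma$ be small. For $Y\in\CU$ and $(g,\bff)\in\BF$ there is a unique $(\pi,\bw)\in L_2(G)\times\CH$ such that
\begin{equation}\label{eq:steady}
\dv_Y\bw=g,\qquad \int_G\bT_Y(\pi,\bw):\nabla\varphi=\int_GJ_Y\bff\cdot\varphi\quad(\varphi\in\CH).
\end{equation}
The operator $\CT(Y)(g,\bff)=\bw|_\Sigma$ belongs to $\mathcal L(\BF;\BH)$. It is a $C^1$ function of $\nabla Y\in\bI+H^2$, bounded on $\CU$ together with its derivative. Moreover:
\begin{enumerate}
\item[(i)] Let $Y,\widetilde Y\in\CU$ be embeddings of $\overline G$ with the same image and the same values on $\Sigma$. Then $\CT(Y)(K\circ Y)=\CT(\widetilde Y)(K\circ\widetilde Y)$ whenever both arguments lie in $\BF$.
\item[(ii)] Let $(\pi,\bw)\in H^1_{\rm loc}(\overline G)\times H^2_{\rm loc}(\overline G)^N$ satisfy $(\pi,\nabla\bw)\in L_2$ and
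\[
\dv_Y\bw=g,\qquad -\DV\bT_Y(\pi,\bw)=J_Y\bff,\qquad \bT_Y(\pi,\bw)\bn_\Sigma=0,\qquad \int_GJ_Y\bff=0 .
\]
Then $\CT(Y)(g,\bff)$ equals $\bw|_\Sigma$ minus its mean over $\Sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
First let $Y=Y_Z$ with $Z\in\CK$. The map $\dv_Y:\CH\to L_2$ is onto: solve the divergence equation in $\BR^N$, correct the error in $G_R$ by Proposition \ref{prop:ell}(b), and subtract a constant. Together with Proposition \ref{prop:ell}(a), this gives the unique solvability of \eqref{eq:steady}. It does so for any $g\in L_2(G)$, and with an additional term $\int_G\bM:\nabla\varphi$, $\bM\in L_2(G)$, on the right.

If $\varphi$ has compact support and mean $\bar\varphi$ over $\Sigma$, we may test with $\varphi-\bar\varphi$. Thus the constraint in $\CH$ only adds a constant vector to the traction data. By the local estimates,
\[
\|(\pi,\nabla\bw)\|_{H^2(G)}\lesssim\|(g,\bM)\|_{H^2(G)}+\|\bff\|_{H^1(G)} .
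\]
For nearby $Y$, move the differences of the coefficients into $g$ and $\bM$. A Neumann series, both in $L_2$ and in $H^2$, gives existence, uniqueness and smooth dependence on $\nabla Y$. Compactness of $\CK$ gives uniformity.

Statement (i) follows from uniqueness, since a change of variables that fixes $\Sigma$ pointwise preserves $\CH$. In (ii), the integral identity in \eqref{eq:steady} holds for compactly supported $\varphi$ and for constants. Given $\varphi\in\CH$, apply it to $\theta(\cdot/n)(\varphi-c_n)+c_n$, where $c_n$ is the mean of $\varphi$ over $B_n\setminus B_{n/2}$. The gradients converge to $\nabla\varphi$ in $L_2$ by Poincar\'e's inequality on the annulus. So the identity holds for $\varphi$, and uniqueness applies.
\end{proof}

\section{Energy estimates}\label{sec:energy}
In this section we show that the $H^2$ norm of the solution stays small for as long as the shape of the surface is under control.

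\subsection{The moving frame}
Let $Z_0\in\CZ$ be smooth, with $Y_{Z_0}$ injective on $\overline G$, and let $\Omega=Y_{Z_0}(G)$. Given a strong solution on $[0,T]$, let $h(t)$ be the mean of $X(t)\circ Z_0-Z_0$ over $\Sigma$, and put
\[
Z(t)=X(t)\circ Z_0-h(t),\qquad V(t)=h'(t),\qquad Y(t)=Y_{Z(t)} .
\]
Then $Z\in H^1(0,T;\BH)$. Throughout Sections \ref{sec:energy} and \ref{sec:surface} we assume
\begin{equation}\label{eq:H}
Z(t)\in\CZ\qquad(0\le t\le T).
\end{equation}

The map $Y(t)$ is a diffeomorphism of $\overline G$ onto $\overline{\Omega_t}-h(t)$. Indeed, it agrees on $\Sigma$ with the embedding $X(t)\circ Y_{Z_0}-h(t)$, and both differ from the identity by bounded maps. So they have the same degree at every point outside $Z(t)(\Sigma)$. As $J_Y>0$, such a point has one preimage under $Y(t)$ if it lies in $\Omega_t-h(t)$, and none otherwise. Since $Y(t)(G)$ is open, it cannot meet $Z(t)(\Sigma)$.

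From now on we use the coordinate $x-h(t)$, and keep the names $x$, $\Omega_t$, $q$, $\bv$. Then \eqref{eq:q} holds with $D_t=\pd_t+(\bv-V)\cdot\nabla$, the cavity lies in $B_R$, and $Z'=\bv\circ Z-V$. With norms over $\Omega_t$, set
\[
l(t)=\|\nabla\bv\|+\|\dot\bv\|_{H^1},\qquad
d(t)=\|\nabla\bv\|_{H^2}+\|\nabla q\|_{H^1}+\|\dot\bv\|_{H^1}+\|q\|_{L_2(\Omega_t\cap B_{6R})}.
\]
Since $V$ is the mean of $\bv\circ Z$, Poincar\'e's inequality gives
\begin{equation}\label{eq:poinc}
\|\bv-V\|_{H^3(\Omega_t\cap B_{6R})}+\|Z'\|_{\BH}+\|\pd_tY\|_{H^3(G)}\lesssim d .
\end{equation}

\subsection{The uniform estimate}
\begin{thm}\label{thm:energy}
There is $\ep_0>0$ such that, if \eqref{eq:H} holds and $\ep=\|(\rho_0-1,\bv_0)\|_{H^2}\le\ep_0$, then for $0\le s\le T$
\[
\sup_{s\le t\le T}\|(q,\bv)(t)\|_{H^2}^2+\int_s^Td^2\,dt\lesssim\|(q,\bv)(s)\|_{H^2}^2\lesssim\ep^2 .
\]
\end{thm}

\begin{proof}
By continuity in time, it suffices to prove the first inequality under the assumption $\sup_t\|(q,\bv)\|_{H^2}\le\ep_1$, with $\ep_1$ small and fixed. Write $E=\|(q,\bv)(s)\|_{H^2}^2$. Suprema and time integrals are taken over $[s,T]$.
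\smallbreak

{\bf Step 1. Velocity and acceleration.}
The physical energy identity is
\[
\frac d{dt}\int_{\Omega_t}\Big(\frac{\rho|\bv|^2}2+\rho\int_1^\rho\frac{P(r)-P(1)}{r^2}\,dr\Big)
+\int_{\Omega_t}\bS(\bv):\nabla\bv=0 .
\]
By Proposition \ref{prop:ell}(a) it gives $\sup\|(q,\bv)\|^2+\int\|\nabla\bv\|^2dt\lesssim E$.

In Lagrangian coordinates, $\int_\Omega(\rho_0\pd_t\bu\cdot\varphi+\bT_X(q\circ X,\bu):\nabla\varphi)=0$ for all $\varphi\in H^1$. By \eqref{eq:class}, $\pd_t\bT_X\in L_2(L_2)$, so $\rho_0\pd_t^2\bu\in L_2((H^1)')$. We may therefore differentiate in time and test with $\pd_t\bu$. This yields
\begin{align*}
\frac12\frac d{dt}\int\rho|\dot\bv|^2+\int\bS(\dot\bv):\nabla\dot\bv
&\lesssim\|\nabla\dot\bv\|\,\big\||\dot q|+(|q|+|\nabla\bv|)|\nabla\bv|\big\|\\
&\lesssim\|\nabla\dot\bv\|\big(\|\nabla\bv\|+\ep_1d\big).
\end{align*}
Testing the momentum equation itself with $\dot\bv$, and using $\dv\dot\bv=D_t\dv\bv+\operatorname{tr}((\nabla\bv)^2)$, we get
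\[
\int\rho|\dot\bv|^2=\frac d{dt}\int q\dv\bv+O\big(\|\nabla\bv\|\|\nabla\dot\bv\|+\|\nabla\bv\|^2\big).
\]
Testing it with $\bv$ gives $\|\nabla\bv\|\lesssim\|(q,\bv,\dot\bv)\|$, which controls $\int q\dv\bv$. Finally $\|\dot\bv(s)\|^2\lesssim E$ by the equation. Hence
\begin{equation}\label{eq:E1}
\sup\|(q,\bv,\dot\bv)\|^2+\int l^2dt\lesssim E+\ep_1^2\int d^2dt .
\end{equation}
Testing with the field of Proposition \ref{prop:ell}(b) for $g=q\circ Y$, we also obtain
\begin{equation}\label{eq:qloc}
\|q\|_{L_2(\Omega_t\cap B_{6R})}\lesssim l .
\end{equation}

{\bf Step 2. The Laplacian of the pressure.}
By \eqref{eq:class}, $(\nabla^2q)\circ X\in H^1(L_2)$. Differentiating the first equation of \eqref{eq:q} twice gives
\begin{equation}\label{eq:hess}
\|D_t\nabla^2q+\nabla^2\dv\bv\|\lesssim\|q\|_{H^2}\|\nabla\bv\|_{H^2}\lesssim\ep_1d .
\end{equation}
The divergence of the momentum equation is $\kappa\Delta\dv\bv=\Delta q+\dv(\rho\dot\bv)$. Thus $\|D_t\Delta q+\kappa^{-1}\Delta q\|\lesssim l+\ep_1d$. Multiply by $\Delta q$ and note that $\int|\dv\bv||\nabla^2q|^2\lesssim\ep_1d^2$. We obtain
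\begin{equation}\label{eq:E2}
\sup\|\Delta q\|^2+\int\|\Delta\dv\bv\|^2dt\lesssim E+\int(l^2+\ep_1d^2)\,dt .
\end{equation}

{\bf Step 3. Tangential derivatives.}
Fix $i$ and drop it from the notation. On $\Omega_t$ we have $\Lambda=(\boldsymbol\tau\otimes\boldsymbol\tau):\nabla^2$, where $\boldsymbol\tau\circ Y=\nabla Y\bt$. By the chain rule,
\[
(D_t\boldsymbol\tau)\circ Y=(\pd_t\nabla Y)\bt+\mathbf c\cdot\nabla(\nabla Y\bt),\qquad
\mathbf c=(\nabla Y)^{-1}(\bv\circ Y-V-\pd_tY).
\]
The last bracket vanishes on $\Sigma$ and has gradient $O(d)$ in $L_\infty$. So $|\mathbf c|\lesssim d\operatorname{dist}(\cdot,\Sigma)$, and \eqref{eq:harm} and \eqref{eq:poinc} give $\|D_t\boldsymbol\tau\|_{L_\infty}\lesssim d$. With \eqref{eq:hess} this implies
\begin{equation}\label{eq:tan1}
\|D_t\Lambda q+\Lambda\dv\bv\|\lesssim\ep_1d .
\end{equation}

Next fix a time at which $d<\infty$, and put $l_1=\|(q,\nabla\bv)\|_{W^1_4(\Omega_t\cap B_R)}$. The embedding $H^2(G_R)\subset W^1_4(G_R)$ is compact, so \eqref{eq:qloc} gives $l_1\le\eta d+C_\eta l$ for every $\eta>0$.

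Let $\pd=\bt\cdot\nabla_y$, with formal adjoint $\pd^*$. Since $\bt$ is tangent to $\Sigma$, integration by parts in $\pd$ has no boundary terms. The tensor $\bM=\bT_Y(q\circ Y,\bv\circ Y)$ satisfies
$\int_G\bM:\nabla\varphi=-\int_GJ_Y((\rho\dot\bv)\circ Y)\cdot\varphi$.
For smooth $\varphi$, use $(\pd^*)^2\varphi$ as the test function, and write
\[
\nabla(\pd^*)^2=(\pd^*)^2\nabla+2\pd^*[\nabla,\pd^*]+[[\nabla,\pd^*],\pd^*].
\]
Both commutators have order one. Therefore
\begin{equation}\label{eq:tan2}
\Big|\int_G\pd^2\bM:\nabla\varphi\Big|\lesssim(l+l_1)\|\varphi\|_{H^1},
\end{equation}
and this extends to $\varphi\in H^1$ by density. Take $\varphi=\pd^2(\bv\circ Y)$, for which $\|\varphi\|_{H^1}\lesssim d$. On $G_R$ we have $W^1_4\subset L_\infty$, and hence
\[
\|\pd^2(cg)-c\,\pd^2g\|\lesssim\|c\|_{H^2}\|g\|_{W^1_4},\qquad
\|\pd^2g-\Lambda g\|\lesssim\|g\|_{W^1_4}.
\]
It follows that, up to errors $O(l_1)$ in $L_2$,
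\[
\pd^2\bM=\bT_Y\big((\Lambda q)\circ Y,\varphi\big),\qquad \dv_Y\varphi=(\Lambda\dv\bv)\circ Y .
\]
As $\fa_Y(\varphi,\varphi)\gtrsim\|\dv_Y\varphi\|^2$, estimate \eqref{eq:tan2} becomes
\[
c\|\Lambda\dv\bv\|^2\le\int_{\Omega_t}\Lambda q\,\Lambda\dv\bv+Cd(l+l_1).
\]
Combine this with \eqref{eq:tan1}, multiplied by $\Lambda q$. For every $\eta>0$ we get
\begin{equation}\label{eq:E3}
\sup\|\Lambda q\|^2+\int\|\Lambda\dv\bv\|^2dt\lesssim E+\int\big(C_\eta l^2+(\eta+\ep_1)d^2\big)dt .
\end{equation}

{\bf Step 4. Conclusion.}
Proposition \ref{prop:ell}(d),(e) and \eqref{eq:qloc} give
\[
d\lesssim l+\|\dv\bv\|_{H^2}\lesssim l+\|\Delta\dv\bv\|+\sum_i\|\Lambda_i\dv\bv\| .
\]
By \eqref{eq:E1}, \eqref{eq:E2} and \eqref{eq:E3},
\[
\int d^2dt\lesssim C_\eta E+(\eta+\ep_1+C_\eta\ep_1^2)\int d^2dt .
\]
Choosing first $\eta$ and then $\ep_1$ small, we obtain $\int d^2dt\lesssim E$. The same three estimates and Proposition \ref{prop:ell}(e) bound $\sup\|q\|_{H^2}^2$. Proposition \ref{prop:ell}(c) with $k=0$ then bounds $\sup\|\bv\|_{H^2}^2$.
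\end{proof}

\section{The linear problem in $\BR^N$}\label{sec:whole}
Here we estimate the pressure and the velocity gradient that a linear flow in $\BR^N$ produces near the origin. We first introduce the norm in time.

\subsection{A norm dual to the $2$-variation}
For a function $g$ on $[0,T]$ with values in a Banach space, set
\[
[g]_2=\sup_{t_0<\dots<t_n}\Big(\sum_k\|g(t_k)-g(t_{k-1})\|^2\Big)^{1/2},\qquad
\|g\|_{V^2}=\sup_t\|g(t)\|+[g]_2 .
\]
For a Hilbert space $H$ and $f\in L_1(0,T;H)$, set
\[
\|f\|_{\CN(H)}=\sup\Big\{\Big|\int_0^T(f,g)_H\,dt\Big|:\|g\|_{V^2}\le1\Big\}.
\]

\begin{lem}\label{lem:N}
The following estimates hold, with constants independent of $T$.
\begin{enumerate}
\item[(a)] $\|f\|_\CN\le\|f\|_{L_1}$ and $\big[\int_0^\cdot f\,dt\big]_2\le3\|f\|_\CN$.
\item[(b)] $\|Lf\|_\CN\le\|L\|_{V^2}\|f\|_\CN$ for an operator-valued function $L$.
\item[(c)] $\|\Phi'\|_\CN\lesssim\|\Phi\|_{L_2}^{1/2}\|\Phi'\|_{L_2}^{1/2}$ for $\Phi\in H^1(0,T;H)$.
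\end{enumerate}
\end{lem}

\begin{proof}
The first bound in (a) is clear. For the second, test with $g=\sum_k\mathbf 1_{[t_{k-1},t_k)}g_k$, where $\sum\|g_k\|^2\le1$. Such a function has $\|g\|_{V^2}\le3$. Statement (b) follows from $\|L^*g\|_{V^2}\le\|L\|_{V^2}\|g\|_{V^2}$.

For (c), we may assume $\Phi'\ne0$. Let $M^2=\|\Phi\|_{L_2}\|\Phi'\|_{L_2}$ and $\tau=\|\Phi\|_{L_2}/\|\Phi'\|_{L_2}$. If $T\le\tau$, then $\|\Phi'\|_{L_1}\le M$. Otherwise divide $[0,T]$ into intervals $I_k=[t_k,t_{k+1}]$ with lengths between $\tau$ and $2\tau$. Then
\[
\sum_k\sup_{I_k}\|\Phi\|^2\lesssim\tau^{-1}\|\Phi\|_{L_2}^2+\tau\|\Phi'\|_{L_2}^2=2M^2 .
\]
Write
\[
\int_0^T(\Phi',g)\,dt=\sum_k\int_{I_k}\big(\Phi',g-g(t_k)\big)dt+\sum_k\big(\Phi(t_{k+1})-\Phi(t_k),g(t_k)\big).
\]
By the Cauchy--Schwarz inequality, the first sum is at most $(2\tau)^{1/2}\|\Phi'\|_{L_2}[g]_2=\sqrt2M[g]_2$ in modulus. After summation by parts, the second is $O(M\|g\|_{V^2})$.
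\end{proof}

\subsection{Low frequencies}
Let $k=|\xi|$ and $s=i\xi\cdot\hat\bv/k$. The equation $\pd_tU+\CA U=0$ splits into the heat equation with diffusivity $\mu$ for the transversal part of $\bv$, and the acoustic system
\[
\pd_t\hat q+ks=0,\qquad \pd_ts+\kappa k^2s-k\hat q=0 .
\]
The semigroup $e^{-t\CA}$ is a contraction on $L_2$. Fix $j_0\le0$ so that the symbol of $\Pi=\sum_{j\le j_0}\Delta_j$ is supported in $\{k\le\min(1,1/\kappa)\}$. In this range the acoustic exponents are
\[
\lambda_\pm(k)=-\kappa k^2/2\pm i\varpi(k),\qquad \varpi(k)=k(1-\kappa^2k^2/4)^{1/2},\qquad \varpi'\ge1/2,
\]
and the spectral projections are uniformly bounded.

If $F$ has acoustic components $(f,g)$, then those of $(i\tau+\CA)^{-1}F$ are
\begin{equation}\label{eq:res}
\hat q=\frac{(i\tau+\kappa k^2)f-kg}{p},\qquad s=\frac{kf+i\tau g}{p},\qquad p=k^2-\tau^2+i\kappa k^2\tau .
\end{equation}
Taking $\tau=0$, we see that the Fourier multiplier $\CO\CA^{-1}$ satisfies, for all $\xi\ne0$,
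\begin{equation}\label{eq:Ainv}
|\widehat{\CO\CA^{-1}F}|\lesssim|\hat F_q|+|\hat F_v|/k .
\end{equation}
Let $\BE=H^1(B_{6R})^{1+N^2}$.

\begin{prop}\label{prop:free}
Let $U_0\in L_2(\BR^N)$, $j\le j_0$, $c_j=\|\Delta_jU_0\|$ and $W_j(t)=\CO e^{-t\CA}\Delta_jU_0$. Then
\begin{gather}
\|e^{-t\CA}\Delta_jU_0\|\lesssim e^{-c4^jt}c_j,\qquad
\Big\|\sum_{j\le j_0}2^j\|e^{-t\CA}\Delta_jU_0\|\Big\|_{L_2(\BR_+)}\lesssim\|U_0\|,\label{eq:free1}\\
\|W_j\|_{\CN(\BE)}+\|W_j(\cdot,0)\|_\CN+2^{-j}\|W_j-W_j(\cdot,0)\|_{\CN(\BE)}\lesssim2^{j(N/2-1)}c_j .\label{eq:free2}
\end{gather}
\end{prop}

\begin{proof}
The first bound follows from the form of the exponents. The square of the second norm in \eqref{eq:free1} is then bounded by a multiple of $\sum_{j,j'}2^{j+j'}(4^j+4^{j'})^{-1}c_jc_{j'}\lesssim\sum_jc_j^2$.

We next claim that
\begin{equation}\label{eq:locsm}
\sup_x\big\|e^{t\lambda_\pm(|D|)}\Delta_jf(x)\big\|_{L_2(\BR_+)}\lesssim2^{j(N-1)/2}\|\Delta_jf\| .
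\end{equation}
In polar coordinates the function on the left is $\int_{k_1}^{k_2}e^{\pm it\varpi(k)}e^{-\kappa k^2t/2}u(k)\,dk$, where $k_1,k_2\sim2^j$ and $\|u\|_{L_2(dk)}\lesssim2^{j(N-1)/2}\|\Delta_jf\|$. Without the damping factor, Plancherel's theorem in the variable $\varpi$ gives the bound, also for the integral over any subinterval of $[k_1,k_2]$. To include that factor, write
\[
e^{-\kappa k^2t/2}=e^{-\kappa k_1^2t/2}+\int_{k_1}^k\pd_re^{-\kappa r^2t/2}\,dr,\qquad \sup_{t>0}|\pd_re^{-\kappa r^2t/2}|\lesssim1/r,
\]
and use Minkowski's inequality in $r$. This proves \eqref{eq:locsm}.

Let $(q_j,\bv_j)=e^{-t\CA}\Delta_jU_0$. By \eqref{eq:free1} and Bernstein's inequality,
\[
\|\pd_x^\alpha\nabla\bv_j\|_{L_1(\BR_+;L_\infty)}\lesssim2^{j(|\alpha|+N/2-1)}c_j .
\]
For the pressure we have $q_j=\kappa\dv\bv_j-\pd_t\phi_j$, where $\phi_j=\Delta^{-1}\dv\bv_j$. By \eqref{eq:locsm},
\[
\sup_x\Big(\|\pd_x^\alpha\phi_j(\cdot,x)\|_{L_2(\BR_+)}+2^{-j}\|\pd_t\pd_x^\alpha\phi_j(\cdot,x)\|_{L_2(\BR_+)}\Big)
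\lesssim2^{j(|\alpha|+(N-3)/2)}c_j .
\]
Lemma \ref{lem:N}(a),(c) now bounds the first two terms in \eqref{eq:free2}. For the third, the formula $f(x)-f(0)=\int_0^1x\cdot\nabla f(rx)\,dr$ supplies one more derivative.
\end{proof}

For a source $F$ write $U^F(t)=\int_0^te^{-(t-t')\CA}F(t')\,dt'$.

\begin{prop}\label{prop:source}
Let $F\in L_2(0,T;L_2)$ be supported in $B_{3R}$, with $\int F_v\,dx=0$ for almost every $t$. Then, for $j\le j_0$,
\begin{align}
\|\Delta_jU^F\|_{L_\infty(L_2)}+2^j\|\Delta_jU^F\|_{L_2(L_2)}&\lesssim2^{j/2}\|F\|_{L_2(L_2)},\label{eq:src1}\\
\|\Pi(\CO U^F-\CO\CA^{-1}F)\|_{\CN(\BE)}&\lesssim\|F\|_{L_2(L_2)} .\label{eq:src2}
\end{align}
\end{prop}

\begin{proof}
The assumptions imply
\begin{equation}\label{eq:Fhat}
|\hat F_q(t,\xi)|+|\hat F_v(t,\xi)|/k\lesssim\|F(t)\| .
\end{equation}
Let $I$ be an interval of length at most $4^{-j}$ with right endpoint $t_1$. Then
\[
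\Big\|\int_Ie^{-(t_1-t')\CA}\Delta_jF\,dt'\Big\|\lesssim2^{j/2}\|F\|_{L_2(I;L_2)} .
\]
For the acoustic part this follows from the dual of \eqref{eq:locsm}, because $F$ has bounded support and $N\ge2$. For the transversal part it follows from $\|\Delta_jF_v\|\lesssim2^{j(N/2+1)}\|F\|$. At later times $t$ this contribution decays like $e^{-c4^j(t-t_1)}$. Summing over consecutive intervals and using Young's inequality for sequences gives \eqref{eq:src1}.

Extend $F$ by zero to $t\in\BR$, and denote the Fourier transform in time by a tilde. Let $f$ be the function estimated in \eqref{eq:src2}. Its dyadic series converges in $L_2(\BR;\BE)$ by \eqref{eq:src1}, \eqref{eq:Ainv} and Bernstein's inequality. It is obtained from $\Pi F$ by the multiplier
\[
\CO(i\tau+\CA)^{-1}-\CO\CA^{-1}=-i\tau\,\CO\CA^{-1}(i\tau+\CA)^{-1}.
\]
Estimate \eqref{eq:Fhat} also applies to $\tilde F(\tau)$. With \eqref{eq:res} and \eqref{eq:Ainv} it gives
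\[
\|\tilde f(\tau)\|_\BE\lesssim\|\tilde F(\tau)\|\int_0^1\Big(\frac{|\tau|(1+|\tau|)}{|p|}+\frac{|\tau|}{|\tau|+k^2}\Big)k\,dk .
\]
For $|\tau|\le2$ we have $|p|\gtrsim|k^2-\tau^2|+|\tau|^3$, so the integral is $O(|\tau|\log(4/|\tau|))$. For $|\tau|\ge2$ we have $|p|\gtrsim\tau^2$, so it is bounded. Hence
\[
\|\tilde f(\tau)\|_\BE\lesssim\min(1,|\tau|^{3/4})\|\tilde F(\tau)\| .
\]
Split $f=\sum_{n\ge0}f_n$, where $f_0$ has time frequencies $|\tau|\ge1$ and $f_n$ has $2^{-n}\le|\tau|<2^{1-n}$ for $n\ge1$. Then $f_n=\Phi_n'$, with
\[
\|\Phi_n'\|_{L_2(\BE)}\lesssim2^{-3n/4}\|F\|_{L_2(L_2)},\qquad \|\Phi_n\|_{L_2(\BE)}\lesssim2^{n/4}\|F\|_{L_2(L_2)} .
\]
Lemma \ref{lem:N}(c) gives $\|f_n\|_{\CN(\BE)}\lesssim2^{-n/4}\|F\|_{L_2(L_2)}$, which is summable.
\end{proof}

\section{Motion of the free surface}\label{sec:surface}
We return to the setting of Section \ref{sec:energy} and prove \eqref{eq:intro}. Fix cut-off functions
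\[
\chi_0\in C_0^\infty(B_{3R}),\quad\chi_0=1\text{ on }B_{2R},\qquad
\chi_1\in C_0^\infty(B_{5R}),\quad\chi_1=1\text{ on }B_{4R},
\]
and $\omega\in C_0^\infty(B_R)$ with $\int\omega=1$. We extend the solution to $\BR^N$ in a way that keeps the momentum removed by the cut-off:
\begin{equation}\label{eq:U}
U=(1-\chi_0)(q,\bv)+(0,\omega\,\mathbf m),\qquad \mathbf m(t)=\int_{\Omega_t}\chi_0\rho\bv\,dx .
\end{equation}
With $U_0=U(0)$, define
\[
\ba(t)=\big(\CO e^{-t\CA}\Pi U_0\big)\big|_{x=0}\in\BR\times\BR^{N\times N}.
\]
For $(\pi,\bw)\in H^1(B_{6R})\times H^2(B_{6R})^N$ with $\int_{B_{6R}}\bw=0$, put
\[
\CC(\pi,\nabla\bw)=[\CA,\chi_1](\pi,\bw).
\]
This is a bounded operator from a closed subspace of $\BE$ to $\BF$, and we extend it by zero on the orthogonal complement. Its values are supported where $Y_Z=\id$. For a constant pair $(\pi_\infty,\bB)$, define
\[
\CV(Z)(\pi_\infty,\bB)=\CT(Y_Z)\,\CC(\pi_\infty,\bB)=\CT(Y_Z)[\CA,\chi_1](\pi_\infty,\bB x).
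\]
By Proposition \ref{prop:T} and the convexity of $\CZ$, both $\CT(Y_Z)$ and $\CV(Z)$ are bounded and Lipschitz on $\CZ$.

\begin{thm}\label{thm:slow}
After decreasing $\ep_0$, if \eqref{eq:H} holds and $\ep\le\ep_0$, then on $[0,T]$
\[
\|Z'-\CV(Z)\ba\|_{\CN(\BH)}\lesssim\ep\,(1+[Z]_2).
\]
\end{thm}

No low-frequency assumption is made here, even when $N=2$.

\subsection{The far field}
System \eqref{eq:q} can be written as
\begin{equation}\label{eq:lin}
D_t(q,\bv)+\CA(q,\bv)=Q_0,\qquad Q_0=-\big((\beta-1)\dv\bv,\ (\rho-1)\dot\bv\big).
\end{equation}
The stress condition gives $\mathbf m'=-\int\bT\nabla\chi_0+\mathbf r_0$, where $\mathbf r_0=\int\rho\bv\,(\bv-V)\cdot\nabla\chi_0$. Therefore
\begin{equation}\label{eq:Ueq}
\pd_tU+\CA U=F+Q\quad\text{in }\BR^N,
\end{equation}
where
\begin{align*}
F&=-[\CA,\chi_0](q,\bv)+\CA(0,\omega\,\mathbf m)-\Big(0,\ \omega\int\bT\nabla\chi_0\,dx\Big),\\
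Q&=(1-\chi_0)\big(Q_0-(\bv-V)\cdot\nabla(q,\bv)\big)+(0,\omega\,\mathbf r_0).
\end{align*}
The source $F$ is supported in $B_{3R}$. The velocity component of $-[\CA,\chi_0](q,\bv)$ is $\bT\nabla\chi_0$ plus the divergence of a compactly supported tensor. Hence $\int F_v\,dx=0$, and Proposition \ref{prop:source} applies.

Let $\mathfrak B=\dot B^{N/2}_{2,1}(\BR^N)\subset L_\infty$, and set
\[
e(t)=d(t)+|V(t)|+\|U(t)\|_{\mathfrak B} .
\]
This function belongs to $L_2(0,T)$. By \eqref{eq:poinc}, Theorem \ref{thm:energy} and H\"older's inequality,
\begin{equation}\label{eq:ebounds}
\begin{gathered}
\|(q,\bv)\|_{L_\infty(\Omega_t)}+\|\nabla U_q\|_{H^1}+\|\nabla U_v\|_{H^2}+\|F\|_{H^1\times L_2}\lesssim e,\\
\|Q\|_{H^1\times L_2}\lesssim\big(\|(q,\bv)\|_{L_\infty}+\|\nabla q\|\big)d\lesssim\min(e,\ep)\,d .
\end{gathered}
\end{equation}

\begin{lem}\label{lem:far}
If $\ep_0$ is small, then
\[
\|e\|_{L_2(0,T)}\lesssim\ep,\qquad \sum_{j\le j_0}2^{j(N/2-1)}\|\Delta_jQ\|\lesssim e^2 .
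\]
\end{lem}

\begin{proof}
Consider the second extension $\overline U=(1-\chi_0)(q,\bv)+(0,\chi_0V)$. By \eqref{eq:poinc}, $\|\nabla\overline U\|_{H^1}\lesssim d$. Also $V=\overline U_v(t,0)$ and $U-\overline U=(0,\omega\mathbf m-\chi_0V)$, with $|\mathbf m|\lesssim d+|V|$. Thus $e\lesssim d+\|\overline U\|_{\mathfrak B}$.

If $N=3$, then $\|\overline U\|_{\mathfrak B}\lesssim\|\nabla\overline U\|_{H^1}$. Both claims follow from Theorem \ref{thm:energy} and \eqref{eq:ebounds}.

Let $N=2$ and $J\ge-j_0$. The blocks with $j>-J$ contribute at most $C_Jd$ to $\|\overline U\|_{\mathfrak B}$. Moreover $\|\Delta_j(U-\overline U)\|\lesssim2^je$. Hence
\[
e\le C_Jd+C\sum_{j\le-J}2^j\|\Delta_jU\|+C4^{-J}e,
\]
with $C$ independent of $J$. Write $U=e^{-t\CA}U_0+U^Q+U^F$. Use \eqref{eq:free1} for the first term, \eqref{eq:free1} and Minkowski's inequality for the second, and \eqref{eq:src1} for the third. This gives
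\[
\Big\|\sum_{j\le-J}2^j\|\Delta_jU\|\Big\|_{L_2(0,T)}
\lesssim\|U_0\|+\|Q\|_{L_1(L_2)}+2^{-J/2}\|F\|_{L_2(L_2)}
\lesssim\ep+(\ep+2^{-J/2})\|e\|_{L_2}.
\]
Taking $J$ large and $\ep_0$ small proves the first claim.

For the second, note that $(\rho-1)\dot\bv=(1-\rho^{-1})\DV\bT$. So outside $B_{3R}$ the function $Q$ coincides with
\[
\widetilde Q=-(U_v-V)\cdot\nabla U-\Big((\beta(U_q)-1)\dv U_v,\ \big(1-\rho(U_q)^{-1}\big)\big(\DV\bS(U_v)-\nabla U_q\big)\Big).
\]
The difference $Q-\widetilde Q$ has bounded support and $L_2$ norm $O(e^2)$. Its low-frequency sum is therefore $O(e^2)$ by Bernstein's inequality. For $\widetilde Q$ we use two standard estimates in $\BR^2$ \cite[Chapter 2]{BCD}:
\[
\|fg\|_{\dot B^0_{2,1}}\lesssim\|f\|_{\dot B^1_{2,1}}\|g\|_{\dot B^0_{2,1}},\qquad
\|H(f)\|_{\dot B^1_{2,1}}\lesssim\|f\|_{\dot B^1_{2,1}},
\]
the latter for smooth $H$ with $H(0)=0$ and $f$ small in $L_\infty$. By \eqref{eq:ebounds} and the definition of $e$, we have $\|(\nabla U,\nabla^2U_v)\|_{\dot B^0_{2,1}}\lesssim e$. Hence $\|\widetilde Q\|_{\dot B^0_{2,1}}\lesssim e^2$.
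\end{proof}

We now remove from $U$ the steady field generated by the cavity. By \eqref{eq:Ainv} and \eqref{eq:Fhat}, $\CO\CA^{-1}F(t)\in H^1(\BR^N)$. This defines a solution $U^s(t)$ of $\CA U^s=F$ with $\CO U^s=\CO\CA^{-1}F$, up to a constant velocity. Choose the constant so that the velocity component of
\[
W=U-U^s
\]
has mean zero on $B_{6R}$.

\begin{lem}\label{lem:W}
$\|\CO W-\ba\|_{\CN(\BE)}\lesssim\ep$.
\end{lem}

\begin{proof}
By \eqref{eq:Ueq},
\[
\CO W-\ba=\big(\CO e^{-t\CA}\Pi U_0-\ba\big)+\Pi\CO U^Q+\Pi\big(\CO U^F-\CO\CA^{-1}F\big)+L(Q-\pd_tU),
\]
where $L=(1-\Pi)\CO\CA^{-1}$. By \eqref{eq:free2}, the first term has norm at most $C\sum_{j\le j_0}2^{jN/2}\|\Delta_jU_0\|\lesssim\ep$. For the second, pair with $g\in V^2$, exchange the time integrals, and apply \eqref{eq:free2} on $[t',T]$ to the datum $Q(t')$. By Lemma \ref{lem:far} the result is at most $C\|e\|_{L_2}^2\lesssim\ep^2$. The third term is $O(\ep)$ by \eqref{eq:src2}.

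By \eqref{eq:Ainv}, $L$ is bounded from $H^1\times L_2$ to $H^1$. So $\|LQ\|_{L_1(\BE)}\lesssim\ep^2$. Since $L$ vanishes at low frequencies, $\|LU\|_\BE\lesssim\|\nabla U\|\lesssim e$. Also $\|L\pd_tU\|_\BE\lesssim e$ by \eqref{eq:Ueq} and \eqref{eq:ebounds}. Lemma \ref{lem:N}(c) gives $\|\pd_tLU\|_{\CN(\BE)}\lesssim\ep$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:slow}}
For almost every $t$, consider on $\Omega_t$ the pair $(\pi,\bw)=\chi_1(q,\bv)+(1-\chi_1)U^s$. It has $(\pi,\nabla\bw)\in L_2$ and zero traction on $\Gamma_t$. Since $(1-\chi_1)F=0$, and $U=(q,\bv)$ outside $B_{3R}$,
\[
\CA(\pi,\bw)=\chi_1\CA(q,\bv)+\CC\CO W .
\]
By the divergence theorem, the integral of the second component of $\CA(\pi,\bw)$ is minus the total traction of $U^s$ on $\pd B_{6R}$. This equals $\int F_v\,dx=0$. So Proposition \ref{prop:T}(ii) applies, and it expresses $\bv\circ Z-V=Z'$.

Put $K=\chi_1(q,\bv)$. By \eqref{eq:lin},
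\[
\chi_1\CA(q,\bv)=r-D_tK,\qquad r=\chi_1Q_0+\big((\bv-V)\cdot\nabla\chi_1\big)(q,\bv).
\]
Therefore
\begin{equation}\label{eq:Zid}
Z'=\CT(Y)\CC\CO W+\CT(Y)(r\circ Y)-\CT(Y)\big((D_tK)\circ Y\big).
\end{equation}
In the norm of $H^2(\Omega_t)\times H^1(\Omega_t)^N$, we have
\begin{equation}\label{eq:K}
\|r\|_{H^2\times H^1}\lesssim ed,\qquad \|K\|_{H^2\times H^1}\lesssim\min(e,\ep),\qquad \|D_tK\|_{H^2\times H^1}\lesssim d .
\end{equation}

We claim that the last term in \eqref{eq:Zid} is a time derivative up to a quadratic error. Let $\Phi(t)=\CT(Y(t))(K(t)\circ Y(t))$. Differentiating $K\circ Y$ directly would lose a derivative of $q$, so we change the chart first. Fix $t_0$ and set
\[
\widetilde Y(t)=X(t)\circ X(t_0)^{-1}\circ\big(Y(t_0)+h(t_0)\big)-h(t).
\]
This is an embedding with the same image and the same boundary values as $Y(t)$. It satisfies $\widetilde Y(t_0)=Y(t_0)$ and $\pd_t\widetilde Y=(\bv-V)\circ\widetilde Y$. For $t$ near $t_0$ it lies in $\CU$, and $\|\pd_t\nabla\widetilde Y\|_{H^2}\lesssim d$. By \eqref{eq:class}, $K\circ\widetilde Y$ is an $H^1$ function of $t$ with values in $\BF$, and its derivative is $(D_tK)\circ\widetilde Y$.

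By Proposition \ref{prop:T}(i), $\Phi=\CT(\widetilde Y)(K\circ\widetilde Y)$ near $t_0$. Differentiate this identity and apply Proposition \ref{prop:T}(i) again. We find
\[
\big\|\Phi'-\CT(Y)\big((D_tK)\circ Y\big)\big\|_\BH\lesssim d\min(e,\ep)
\]
for almost every $t$ near $t_0$. The constant does not depend on $t_0$, so this holds almost everywhere on $[0,T]$.

With \eqref{eq:K} we get $\|\Phi\|_\BH+\|\Phi'\|_\BH\lesssim e$. Lemmas \ref{lem:N}(c) and \ref{lem:far} give $\|\Phi'\|_{\CN(\BH)}\lesssim\ep$. Identity \eqref{eq:Zid} now reads
\[
Z'-\CV(Z)\ba=\CT(Y)\CC(\CO W-\ba)-\Phi'+r_1,\qquad \|r_1\|_{L_1(\BH)}\lesssim\|e\|_{L_2}\|d\|_{L_2}\lesssim\ep^2 .
\]
Since $\|\CT(Y_{Z(\cdot)})\|_{V^2}\lesssim1+[Z]_2$, Lemmas \ref{lem:N}(b) and \ref{lem:W} finish the proof. \qed

\section{Proofs of the main theorems}\label{sec:proofs}
We now apply Theorem \ref{thm:slow}, first with small $\ba$ and then with prescribed $\ba$. Let $T^*$ be the maximal existence time of the strong solution. By Proposition \ref{prop:cont}, if $Z(t)\in\CZ$ for all $t<T^*$, then $T^*$ can be finite only through a collision of two boundary particles.

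\subsection{Proof of Theorem \ref{thm:global}}
Take $G=\Omega$, $\CK=\{\id\}$ and $Z_0=\id$. Decrease $\sigma'$ so that all maps in the closure of $\CZ$ are injective. By \eqref{eq:free2},
\begin{equation}\label{eq:asmall}
\|\ba\|_\CN\lesssim\sum_{j\le j_0}2^{j(N/2-1)}\|\Delta_jU_0\|\lesssim\delta .
\end{equation}
For $N=3$ the last inequality is immediate. For $N=2$ it follows from Bernstein's inequality, because $U_0$ differs from the zero extension of $(\rho_0-1,\bv_0)$ by $O(\ep)$ in $L_1$.

On any interval where \eqref{eq:H} holds, Theorem \ref{thm:slow} and Lemma \ref{lem:N} give
\[
[Z]_2\lesssim\|Z'\|_{\CN(\BH)}\lesssim\delta(1+[Z]_2).
\]
The left side is finite, so $[Z]_2\lesssim\delta$ when $\delta_*$ is small. In particular $\|Z(t)-\id\|_\BH\le C\delta<\sigma'/2$. By continuity, \eqref{eq:H} holds on all of $[0,T^*)$. No collision is possible, so $T^*=\infty$. The asserted bounds follow from Theorem \ref{thm:energy}, \eqref{eq:ebounds} and Lemma \ref{lem:far}. Since $Z$ has finite $2$-variation on $[0,\infty)$, it converges in $\BH$.

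It remains to prove decay. Let $\Pi_J=\sum_{j\le-J}\Delta_j$. By \eqref{eq:Ueq} and \eqref{eq:src1},
\[
\sup_{t\ge0}\|\Pi_JU(t)\|\lesssim\|\Pi_JU_0\|+\|\Pi_JQ\|_{L_1(\BR_+;L_2)}+2^{-J/2}\ep,
\]
which tends to zero as $J\to\infty$ by dominated convergence. On the other hand,
\[
\|(q,\bv)(t)\|_{H^2}\lesssim2^Je(t)+\|\Pi_JU(t)\|,
\]
and $e\in L_2(\BR_+)$. Thus $\liminf_{t\to\infty}\|(q,\bv)(t)\|_{H^2}=0$. Theorem \ref{thm:energy}, applied from large initial times $s$, shows that the limit is zero. \qed

\subsection{Proof of Theorem \ref{thm:pinch}(1)}
Let $N=2$. For $\bw\in C_0^\infty(\{1<|x|<2\})^2$ define
\begin{equation}\label{eq:data}
\bw^{(n)}(x)=\frac1n\sum_{k=n+1}^{2n}2^{-k}\bw(2^{-k}x).
\end{equation}
The terms have disjoint supports, and $\|\Delta_j(2^{-k}\bw(2^{-k}\cdot))\|\lesssim2^{-|j+k|}$. Hence
\[
\|\bw^{(n)}\|_{H^m}\le C_mn^{-1/2},\qquad \|\bw^{(n)}\|_{\dot B^0_{2,r}}\lesssim n^{1/r-1}\quad(1\le r\le\infty).
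\]
For large $n$, the field $\bw^{(n)}$ vanishes on $B_{3R}$. So, after discarding finitely many terms, we have a vanishing sequence. If $\rho_0=1$ and $\bv_0$ is a multiple of $\bw^{(n)}$, then the stress condition holds and $U_0=(0,\bv_0)$.

Keep the setting of the previous subsection. Choose $\phi\in C_0^\infty(B_2)$ equal to $1$ near $\overline{B_1}$. Let $\bw=\nabla\phi$ and $\bv_0=\eta\bw^{(n)}$, where $\eta>0$ is small. Then $\delta\lesssim\eta$, so Theorem \ref{thm:global} applies. We have $U_0=\eta\CA(\phi_n,0)$ with $\phi_n=n^{-1}\sum_{k=n+1}^{2n}\phi(2^{-k}\cdot)$. Therefore
\[
\int_0^T\ba\,dt=\eta\,\CO\Pi(1-e^{-T\CA})(\phi_n,0)\big|_{x=0}\longrightarrow\eta\big((\Pi\phi_n)(0),0\big)\qquad(T\to\infty),
\]
and $(\Pi\phi_n)(0)\to1$ as $n\to\infty$. Moreover $\|\CV(Z)-\CV(\id)\|_{V^2}\lesssim[Z]_2\lesssim\eta$. Theorem \ref{thm:slow}, Lemma \ref{lem:N} and \eqref{eq:asmall} give
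\begin{equation}\label{eq:Zinf}
Z(\infty)-\id=\eta\,\CV(\id)(1,0)+O(\eta^2)+o(1)\quad\text{in }\BH,
\end{equation}
where $o(1)$ refers to $n\to\infty$.

We claim that $c_\Omega=\int_\Gamma\CV(\id)(1,0)\cdot\bn$ is positive. Let $(\pi,\mathbf z)$ solve \eqref{eq:steady} with $Y=\id$ and source $\CC(1,0)=(0,\nabla\chi_1)$. Then $\dv\mathbf z=0$ and
\[
\int_\Omega\big(\bS(\mathbf z)-(\pi-\chi_1)\bI\big):\nabla\varphi=\int_\Gamma\varphi\cdot\bn\qquad(\varphi\in\CH).
\]
Taking $\varphi=\mathbf z$ gives $c_\Omega=\fa_{\id}(\mathbf z,\mathbf z)\ge0$. If $c_\Omega=0$, then $\mathbf z=0$. So $\pi-\chi_1$ is constant, and being in $L_2$ it is zero. This is impossible, because there is $\varphi\in\CH$ with $\varphi=\bn$ on $\Gamma$.

The area of the cavity is a quadratic function of $Z$, namely
\[
|\BR^2\setminus\Omega_t|=|\BR^2\setminus\Omega|-\int_\Gamma(Z(t)-\id)\cdot\bn+O\big(\|Z(t)-\id\|_\BH^2\big).
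\]
Fix $\eta$ small. By \eqref{eq:Zinf}, the assertion holds with $c=\eta c_\Omega/2$ for all large $n$. \qed

\subsection{Proof of Theorem \ref{thm:pinch}(2)}
Identify $\BR^2$ with $\mathbb C$ and let $G=\{|\zeta|>1\}$. For $0\le b\le1$ set
\[
z^b(\zeta)=\zeta+b\zeta^{-1}-\gamma\zeta^{-3},\qquad Z^b=z^b|_\Sigma,\qquad \CK=\{Z^b:0\le b\le1\}.
\]
The zeros of $(z^b)'$ satisfy $\zeta^4-b\zeta^2+3\gamma=0$. Since $3\gamma<1$ and $b<1+3\gamma$, both roots of $s^2-bs+3\gamma$ lie in the open unit disc. So $(z^b)'\ne0$ on $\overline G$. The associated chart is
\[
Y^b=Y_{Z^b}=\zeta+\theta(\zeta/R)(b\zeta^{-1}-\gamma\zeta^{-3}).
\]
It equals $z^b$ for $|\zeta|\le R/2$, and both maps are $C^1$-close to the identity for $|\zeta|\ge R/4$ if $R$ is large. We fix $R$ so large that, for every $b$, we have $Y^b=z^b\circ\psi_b$ with a diffeomorphism $\psi_b$ of $\overline G$ equal to the identity on $G_{R/2}$. Then $\CK$ meets the requirements of Section \ref{sec:stat}.

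The two ends of this segment behave differently. The map $z^0$ is injective on $\overline G$, since $|\zeta_1^{-3}-\zeta_2^{-3}|\le3|\zeta_1-\zeta_2|$ there. Thus for every smooth $Z_0$ close to $Z^0$ in $\BH$, the chart $Y_{Z_0}$ is an embedding onto the exterior of the curve $Z_0$. In contrast, $Y^1$ vanishes at the two interior points
\[
\zeta=\pm i\Big(\frac{1+\sqrt{1+4\gamma}}2\Big)^{1/2},\qquad 1<|\zeta|<2 .
\]
Both zeros are nondegenerate. After decreasing $\sigma'$, we therefore have
\begin{equation}\label{eq:noninj}
Y_Z\text{ is not injective whenever }\|Z-Z^1\|_\BH<\sigma' .
\end{equation}

A pure strain moves the surface along $\CK$.

\begin{lem}\label{lem:explicit}
Let $\bB=\operatorname{diag}(1,-1)$. Then $\CV(Z^b)(0,\bB)=\dfrac2{1+\gamma}\,\pd_bZ^b$.
\end{lem}

\begin{proof}
We use the Goursat representation. If $f,g$ are holomorphic functions of $z$, then
\[
w=f-z\overline{f_z}-\overline g,\qquad \pi=-4\mu\operatorname{Re}f_z
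\]
satisfy $\dv w=0$ and $\mu\Delta w=\nabla\pi$. Along a curve with $\bn\,ds=-i\,dz$, the traction is
\[
\big(-\pi\bn+2\mu(\pd_{\bar z}w)\overline\bn\big)ds=-2\mu i\,d\big(f+z\overline{f_z}+\overline g\big).
\]
Let $z=z^b(\zeta)$ and $z^*(\zeta)=\zeta^{-1}+b\zeta-\gamma\zeta^3$, so that $z^*=\bar z$ on $\Sigma$. Define on $\overline G$
\[
f=\frac1{(1+\gamma)\zeta},\qquad
g=-\frac1{1+\gamma}\Big(\zeta-\frac{z^*(\zeta)}{\zeta^2(z^b)'(\zeta)}\Big).
\]
These are locally holomorphic functions of $z$. On $\Sigma$ they satisfy $\bar f+\bar zf_z+g=0$. Hence the traction vanishes there, and $w=2f$ on $\Sigma$.

At infinity $f=O(1/z)$ and $g=-z+O(1/z)$. Since $\bB x=\bar z$, we get $(\pi,\nabla w-\bB)=O(|z|^{-2})$. Transfer $(\pi,w)$ to the chart $Y^b$ by composition with $\psi_b$, and subtract $(1-\chi_1)(0,\bB x)$. As $\CA(0,\bB x)=0$, the resulting pair solves the steady system with source $[\CA,\chi_1](0,\bB x)$. Its stress is $O(|x|^{-2})$, so the total force is zero. By Proposition \ref{prop:T}(ii), $\CV(Z^b)(0,\bB)$ equals $2f|_\Sigma$ minus its mean. That mean is zero, and $\pd_bZ^b=\zeta^{-1}$.
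\end{proof}

We now produce this strain with small data. Let $\Psi=x_1x_2\,g_0(|x|)$, where $g_0\in C_0^\infty(1,2)$ is nonnegative and not identically zero. Let $\bw=(\pd_2\Psi,-\pd_1\Psi)$. The function $e^{\mu t\Delta}\Psi$ is odd in each variable, so $\nabla e^{\mu t\Delta}\bw(0)=\alpha_1(t)\bB$, where
\[
\alpha_1(t)=\pd_1\pd_2e^{\mu t\Delta}\Psi(0)=\frac1{16\pi(\mu t)^3}\int_{\BR^2}x_1^2x_2^2\,g_0(|x|)\,e^{-|x|^2/(4\mu t)}dx>0 .
\]
This function is integrable on $\BR_+$. Normalize $g_0$ so that its integral is $(1+\gamma)/2$.

Take $\bv_0=\bw^{(n)}$ from \eqref{eq:data}, so that $\ep\lesssim n^{-1/2}$. Since $\dv\bv_0=0$, we have $e^{-t\CA}U_0=(0,e^{\mu t\Delta}\bv_0)$. By scaling,
\[
\nabla e^{\mu t\Delta}\bv_0(0)=\alpha(t)\bB,\qquad
\alpha(t)=\frac1n\sum_{k=n+1}^{2n}4^{-k}\alpha_1(4^{-k}t),\qquad \int_0^\infty\alpha\,dt=\frac{1+\gamma}2 .
\]
The integral does not depend on $n$. The filter $\Pi$ in the definition of $\ba$ has a negligible effect:
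\[
\|\ba-\alpha(0,\bB)\|_{L_1(\BR_+)}\lesssim\int_{|\xi|\gtrsim1}|\xi|^{-1}|\hat\bv_0|\,d\xi\lesssim\ep .
\]

Let $\Omega=Y_{Z_0}(G)$, with $Z_0$ smooth and close to $Z^0$, and consider an interval on which \eqref{eq:H} holds. Theorem \ref{thm:slow} gives $[Z]_2\lesssim1+\ep(1+[Z]_2)$, and hence $[Z]_2\lesssim1$ for large $n$. Using the theorem once more,
\[
\sup_t\Big\|Z(t)-Z_0-\int_0^t\alpha\,\CV(Z)(0,\bB)\,dt'\Big\|_\BH\lesssim\ep .
\]
Let $b(t)=\frac2{1+\gamma}\int_0^t\alpha\,dt'$, which increases from $0$ to $1$. By Lemma \ref{lem:explicit}, $Z^{b(t)}$ satisfies this integral equation exactly, with initial value $Z^0$. Since $\CV$ is Lipschitz and $\int\alpha\,dt\le1$, Gronwall's inequality yields
\begin{equation}\label{eq:track}
\sup_t\|Z(t)-Z^{b(t)}\|_\BH\le C\big(\ep+\|Z_0-Z^0\|_\BH\big).
\end{equation}
Here $C\ge1$ is independent of $n$, of $Z_0$ and of the interval.

Fix $Z_0$ with $C\|Z_0-Z^0\|_\BH<\sigma'/4$. This covers all smooth curves close to $Z^0$ in $C^3$. For large $n$ the right side of \eqref{eq:track} is less than $\sigma'/2$. By continuity, \eqref{eq:H} and \eqref{eq:track} then hold on all of $[0,T^*)$.

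If $T^*=\infty$, then $\|Z(t)-Z^1\|_\BH<\sigma'$ for large $t$. But $Y_{Z(t)}$ is injective, as shown in Section \ref{sec:energy}, and this contradicts \eqref{eq:noninj}. So $T^*<\infty$. Theorem \ref{thm:energy} and Proposition \ref{prop:cont} give the remaining assertions. \qed

\appendix
\section{Local solvability in Lagrangian coordinates}\label{sec:local}
We need an existence time that does not depend on the distance to self-contact. As in \cite{CS,GG}, this comes from solving the equations on an immersed domain.

\begin{lem}\label{lem:local}
There are $\ep_2,T_0>0$ with the following property. Let $Z\in\CZ$ and $Y=Y_Z$. Let $\|(q_0,\bu_0)\|_{H^2(G)}\le\ep_2$ and $\bT_Y(q_0,\bu_0)\bn_\Sigma=0$. Put $\varrho=\rho(q_0)J_Y$. Then the problem
\begin{gather*}
\varrho\,\pd_t\bu=\DV\bT_X(q_X,\bu),\qquad \bT_X(q_X,\bu)\bn_\Sigma=0,\qquad \bu(0)=\bu_0,\\
X=Y+\int_0^t\bu\,dt',\qquad q_X=P(\varrho/J_X)-P(1)
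\end{gather*}
has a unique solution on $[0,T_0]$ with the regularity \eqref{eq:class}, and $X(t)\in\CU$.
\end{lem}

\begin{proof}
The set
\[
\mathcal S=\big\{\bar\bu:\|\bar\bu\|_{L_2(0,T_0;H^3)}+\|\bar\bu\|_{L_\infty(0,T_0;H^1)}\le1\big\}
\]
is closed in $L_2(0,T_0;H^1)$. Given $\bar\bu\in\mathcal S$, let $X=Y+\int_0^t\bar\bu\,dt'$. For small $T_0$ we have $X(t)\in\CU$. The tensor $\bM=q_XJ_X(\nabla X)^{-\top}$ satisfies
\[
\|\bM\|_{C(H^2)}+\|\pd_t\bM\|_{L_2(L_2)}\lesssim\ep_2+T_0^{1/2}.
\]
The time derivative $\fa_X'$ of the form $\fa_X$ has coefficients bounded in $L_2(L_\infty)$. We solve the linear problem
\begin{equation}\label{eq:linloc}
(\varrho\,\pd_t\bu,\varphi)+\fa_X(\bu,\varphi)=(\bM,\nabla\varphi)\quad(\varphi\in H^1),\qquad\bu(0)=\bu_0 .
\end{equation}

By the compatibility condition, \eqref{eq:linloc} at $t=0$ determines $\bu_1=\pd_t\bu(0)\in L_2$, with $\|\bu_1\|\lesssim\ep_2$. Consider the differentiated problem
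\[
\langle\varrho\,\pd_t\bw,\varphi\rangle+\fa_X(\bw,\varphi)=(\pd_t\bM,\nabla\varphi)-\fa_X'\Big(\bu_0+\int_0^t\bw\,dt',\varphi\Big),\qquad\bw(0)=\bu_1 .
\]
The form $\fa_X+(\cdot,\cdot)$ is coercive on $H^1$. For a given right side in $L_2((H^1)')$, Lions' theorem \cite{LM} provides a unique solution in $C(L_2)\cap L_2(H^1)$, with the energy estimate. The term containing $\int_0^t\bw$ has norm $O(T_0^{1/2}\|\bw\|_{L_2(H^1)})$ in $L_2((H^1)')$. By iteration we obtain a solution $\bw$ of norm $O(\ep_2+T_0^{1/2})$.

Then $\bu=\bu_0+\int_0^t\bw\,dt'$ solves \eqref{eq:linloc}. By Proposition \ref{prop:ell}(c), it lies in $C(H^2)\cap L_2(H^3)$ with norm $O(\ep_2+T_0^{1/2})$. Thus $\bar\bu\mapsto\bu$ maps $\mathcal S$ into itself when $\ep_2$ and $T_0$ are small.

For two inputs, the difference $\bu^1-\bu^2$ solves \eqref{eq:linloc} with the form $\fa_{X^1}$, zero initial value, and a right side whose norm in $(H^1)'$ is at most
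\[
C\big(1+\|\nabla\bu^2\|_{L_\infty}\big)\|\nabla X^1-\nabla X^2\| .
\]
Hence $\|\bu^1-\bu^2\|_{L_2(H^1)}\lesssim T_0^{1/2}\|\bar\bu^1-\bar\bu^2\|_{L_2(H^1)}$, and the map is a contraction. Its fixed point is the required solution, and the regularity of $q_X$ follows from its formula. The same difference estimate, on successive short intervals, gives uniqueness.
\end{proof}

\begin{prop}\label{prop:cont}
In the setting of Section \ref{sec:energy}, let $\ep$ be sufficiently small. Then \eqref{eq:CNS} has a strong solution on a maximal interval $[0,T^*)$, and it is unique as long as $Z(t)\in\CZ$. Suppose that $T^*<\infty$ and $Z(t)\in\CZ$ for all $t<T^*$. Then, as $t\uparrow T^*$, the map $X(t)$ converges in $\id+H^3(\Omega)$ to a map with positive Jacobian which sends two distinct points of $\Gamma$ to the same point.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:local} with $Y=Y_{Z_0}$. An embedding remains an embedding for a short time, so this gives a strong solution. While $Z(t)\in\CZ$, Theorem \ref{thm:energy} lets us apply the lemma again at any time $t_0$, with the chart $Y(t_0)$. This proves uniqueness.

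Under the last hypothesis, take $t_0>T^*-T_0$. The two parametrizations at time $t_0$ differ by a fixed $H^3$ diffeomorphism, which preserves \eqref{eq:class}. So $X$ extends beyond $T^*$ with this regularity and with positive Jacobian. If $X(T^*)$ were injective on $\overline\Omega$, the strong solution would continue. Hence $X(T^*,y_1)=X(T^*,y_2)$ for some $y_1\ne y_2$.

Suppose that $y_1$ is an interior point, and take a small ball around it which does not contain $y_2$. By the inverse function theorem, for $t<T^*$ close to $T^*$ the image of this ball under $X(t)$ contains $X(t,y_2)$. This contradicts the injectivity of $X(t)$. The same applies to $y_2$, so both points lie on $\Gamma$.
\end{proof}

\end{document}
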